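# WORD MAPS MISS ONLY MATRICES OF BOUNDED DEGREE

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $w$ be a non-trivial element of a free group and $K$ an algebraically closed field of characteristic zero. We show that there is a constant $D$, depending only on $w$, such that for every $n$ the word map of $w$ on $\mathrm{PGL}_n(K)$ attains every element whose minimal polynomial has degree at least $D$. The conjugacy classes which are missed therefore depend on boundedly many parameters, however large $n$ is. We also show that for large $n$ every unipotent element is attained, and so is the general element of every Jordan type which is not within bounded rank of a scalar.

Let $F$ be free on $x_1,\ldots,x_r$ and let $1\ne w\in F$. Substituting elements of a group $G$ for the letters gives the **word map** $f_{w,G}\colon G^r\to G$, and we call the elements of its image the **values** of $w$. Borel [2], and later Larsen [14], proved that $f_{w,G}$ is dominant when $G$ is a simple algebraic group, and Larsen asked whether it is surjective. Over an algebraically closed field $K$ of characteristic zero, power words give a negative answer for every simple group except $\mathrm{PGL}_n$ [3], [18]. For $\mathrm{PGL}_n$ the question is posed again in [9, Question 2.1] and [13, Problem 1.9].

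Our main result confines all possible exceptions to matrices which satisfy an equation of bounded degree.

**Theorem 1:** *There is a constant $D=D(w)$ with the following property. For every $n$, if the minimal polynomial of $g\in\mathrm{GL}_n(K)$ has degree at least $D$, then the image of $g$ in $\mathrm{PGL}_n(K)$ is a value of $w$. If moreover $w\in[F,F]$ is not a proper power and $\det g=1$, then $g$ is a value of $w$ in $\mathrm{SL}_n(K)$.*

Nothing else is assumed about $g$. For instance, it may have an eigenspace of dimension $n-D$, so that its class has dimension only $O(n)$.

The second theorem concerns the elements that remain. The **Jordan type** of a matrix is the list of partitions, one for each eigenvalue, giving the sizes of its Jordan blocks.

**Theorem 2:** *There is a constant $C=C(w)$ such that:*

*(a) if $n\ge C$, every unipotent element of $\mathrm{SL}_n(K)$ is a value of $w$;*

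*(b) given a Jordan type in which all eigenspaces have codimension at least $C$, the element of $\mathrm{PGL}_n(K)$ of this type is a value of $w$ for all choices of the eigenvalues outside a proper closed subvariety.*

These theorems stop short of surjectivity; see Question 11.

Bandman and Zarhin [1] showed that all semisimple elements of $\mathrm{PGL}_2(K)$ are values, and that words outside the second derived subgroup are surjective on this group. Jezernik and Sánchez [12] added the double commutators. Gordeev, Kunyavskiĭ and Plotkin [8] obtained all regular semisimple elements in simple groups of types other than $A_n$ ($n>1$), $D_{2k+1}$ and $E_6$. They singled out the problem of unipotent elements, which Theorem 2(a) solves for $\mathrm{SL}_n$ in large rank. For words in two letters outside the second derived subgroup, Elkasapy and Thom [4] proved surjectivity on $\mathrm{SU}(n)$ for infinitely many $n$. For arbitrary words, Schneider and Thom [16] proved that the values become dense in the normalized rank metric.

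To prove Theorem 1, we let a monomial representation degenerate so that a perturbation of one letter is felt at only one place in $w$. In the limit, the equation $w=g$ becomes linear algebra and reduces to an equation of smaller size. Most of $g$ is produced exactly by a long periodic part of the monomial representation, which the perturbation never touches.

Three ideas are borrowed. The control of monomial matrices by Fox derivatives, with entries in $K[z]/(z^k)$, comes from [4] and [16]. The heights in Lemma 3 are modelled on the stackings of Louder and Wilton [15]. Lemma 4 is a variant of the Gauss decomposition with prescribed diagonal of Sourour [17] and Ellers and Gordeev [5].

For each $n$ the set of values is constructible and defined over $\mathbb Q$, so we may take $K=\mathbb C$. If $w\notin F'=[F,F]$, then $w$ specializes to a non-trivial power word. Both theorems then hold, since invertible matrices have roots of all orders and unipotent matrices have unipotent roots.

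We therefore assume $w\in F'$. Scalar factors in the letters now cancel, so the values in $\mathrm{SL}(V)$ are the matrices $\rho(w)$ for representations $\rho\colon F\to\mathrm{GL}(V)$. If $w=v^k$, then $v\in F'$, and the minimal polynomial of a $k$th root of $g$ has degree at least that of $g$. Thus the second assertion of Theorem 1 implies the first.

Until Theorem 1 is proved, we assume that $w$ is not a proper power. We may also assume that $w=s_1\cdots s_\ell$ is cyclically reduced and that $s_1=x$ is one of the generators. Let $S$ consist of the words $s_1\cdots s_{k-1}$ with $k>1$ and $s_k=x$, together with the words $s_1\cdots s_k$ with $s_k=x^{-1}$. If $\rho^P$ is obtained from $\rho$ on replacing $\rho(x)$ by $P\rho(x)$, then
$$\rho^P(w)=P\cdot\prod_{p\in S}\rho(p)P^{\pm1}\rho(p)^{-1}\cdot\rho(w),\tag{1}$$
where the factors are taken in order of occurrence.

We regard an $F$-set as a graph with an edge from $\omega$ to $x_q\omega$ for each $q$. A **cocycle** is a function satisfying $\eta(ab,\omega)=\eta(a,b\omega)+\eta(b,\omega)$. It amounts to a function on the edges, summed along paths.

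Reading $w$ from right to left traces a path from $\omega$ to $w\omega$. In this way each $\langle w\rangle$-orbit gives a reduced path, which we call a **line** if the orbit is infinite and a **cycle** if it is finite. The **points** of a line or cycle are the elements of the orbit.

As $w$ is neither a proper power nor conjugate to $w^{-1}$, the $2\ell$ cyclic permutations of $w$ and $w^{-1}$ are distinct words. So no line or cycle traverses a path of length $\ell$ in both directions, and distinct lines in the tree $F$ share no segment of length $\ell$.

For $p\in S\cup\{1\}$ and $a\in F$, the line of $pa$ contains the edge from $x^{-1}a$ to $a$. Also $S\cap\langle w\rangle=\emptyset$. Hence, for $\epsilon=\pm1$,
$$\text{the three sets of lines }\{\langle w\rangle\},\quad\{\langle w\rangle p: p\in S\},\quad\{\langle w\rangle pw^\epsilon: p\in S\}\text{ are disjoint.}\tag{2}$$
Indeed, a line in both of the last two sets would share a segment of length $\ell$ with the line $\langle w\rangle$.

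A **scaffold** consists of the following data:

- a finite $F$-set $\Omega$, with a set of fixed points of $w$ called **inert**, all other points and their cycles being called **active**;
- an integer cocycle $\eta$ with $\eta(w,\omega)=0$ for all $\omega$;
- two distinct points $i_c,j_c$ of each active cycle $c$ such that, for all $p\in S$, the points $pi_c$ and $pj_c$ are active and
$$\eta(p,i_c)>0>\eta(p,j_c).\tag{3}$$

Disjoint unions of scaffolds are scaffolds.

**Lemma 3:** *Let $X$ be a finite $F$-set and $Y$ a possibly empty subgraph, such that the graph $\bar X$ obtained by contracting $Y$ to a point is connected. Call a fixed point of $w$ inert if its cycle lies in $Y$. Suppose that every other cycle has a point at distance more than $4\ell$ from $Y$, and never leaves $Y$ along the edge by which it last entered. Let $\epsilon=\pm1$.*

*Then some finite cover $\Omega\to X$, trivial over $Y$, is a scaffold whose inert points are those above the inert points of $X$. One can arrange that $j_c=w^\epsilon i_c$ for all $c$, and that $\eta$ vanishes on every edge over $Y$ which joins two inert points.*

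*Proof:* The active cycles give non-trivial cyclically reduced closed paths in $\bar X$, so they lift to geodesics in its universal cover. On each active cycle choose a point $i$ at distance more than $4\ell$ from $Y$, and lift it to the universal cover. The ball of radius $4\ell$ about the lift is isomorphic to a ball in $F$.

Consider the lines of the points $i$, $pi$ and $pw^\epsilon i$, for $p\in S$. They all pass within distance $\ell$ of $i$, so two distinct ones can meet only within distance $2\ell$ of $i$. Each of them therefore has a private edge, at distance $3\ell$ from $i$, which lies on none of the others.

Each of these lines is invariant under a cyclic subgroup of $\pi_1(\bar X)$ having finitely many orbits on its edges. Cyclic subgroups of a free group are closed in the profinite topology [10]. Hence there is a finite regular cover of $\bar X$ in which, for each $i$, the image of each of these lines crosses the image of its own private edge in one direction only and avoids the images of the other private edges.

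Pull this cover back to an $F$-set $X_1$ over $X$. By regularity, each active cycle $c$ of $X_1$ has a point $i$, far from $Y$, with the following property. The cycles of $i$, of the points $pi$ and of the points $pw^\epsilon i$ fall into three disjoint sets, as in (2), and they are linearly independent modulo the edges over $Y$.

For a cocycle $\psi$, write $\psi(c)$ for its sum around $c$. We can now choose integer cocycles $\psi$ and $\theta_c$ on $X_1$, one $\theta_c$ for each active cycle, all vanishing over $Y$, such that $\psi(c)\ne0$ and $\theta_c(c)=0$ for all active $c$, and
$$\frac{\theta_c(c')}{\psi(c')}<0\ \text{ if $c'$ is the cycle of some }pi,\qquad \frac{\theta_c(c')}{\psi(c')}>0\ \text{ if $c'$ is the cycle of some }pw^\epsilon i .$$

Let $F$ act on $X_1\times\mathbb Z$ by $a(\omega,k)=(a\omega,k+\psi(a,\omega))$, and call $k$ the level. Let $L>0$ be a common multiple of the numbers $\psi(c)$, let $W$ be much larger than $L$, and choose levels $k_c$ more than $6W$ apart. Define a cocycle $\eta_0$ as follows. An edge over $f$ which starts at level $k$ has the value
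$$\theta_c(f)\ \text{ if }\ 0\le k-k_c+2W<L,\qquad -\theta_c(f)\ \text{ if }\ 0\le k-k_c-2W<L,$$
and the value $0$ if $k$ lies in none of these windows.

A line over an active cycle $c'$ runs from one end of $X_1\times\mathbb Z$ to the other. In each window it lifts every step of $c'$ exactly $L/|\psi(c')|$ times. So the sum of $\eta_0$ along the line is zero. Consequently there is a finitely supported integer function $H$, zero at inert points, with
$$H(w\omega)-H(\omega)=\eta_0(w,\omega).$$
For either sign of $\psi(c')$, we have $H=L\theta_c(c')/\psi(c')$ at the points over $c'$ whose level is within $W$ of $k_c$.

Reduce the levels modulo a large prime to obtain $\Omega$. The functions $\eta_0$ and $H$ descend, and each active cycle $c$ of $X_1$ has a single lift. Let $i_c$ be the lift of its point $i$ at level $k_c$, put $j_c=w^\epsilon i_c$, and set
$$\eta(a,\omega)=\eta_0(a,\omega)+H(\omega)-H(a\omega).$$
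Then $\eta(w,\omega)=0$. The points $pi_c$ and $pj_c$ do not lie over $Y$, so they are active. Near $i_c$ the cocycle $\eta_0$ vanishes, while $H(i_c)=H(j_c)=0$ and $H(pi_c)<0<H(pj_c)$. This gives (3). The last assertion is clear from the formula for $\eta$. ∎

A **block** is a scaffold together with a representation $\sigma$ of $F$ on a sum $\bigoplus_{\omega\in\Omega}E_\omega$ of non-zero finite-dimensional spaces, such that $\sigma(a)E_\omega=E_{a\omega}$. Write this sum as $B_0\oplus B$, where $B_0$ is the inert part and $B$ the active part. Write $\sigma(w)=h_0\oplus h$ accordingly, and put $d=\dim B$. Let $I=\{i_c\}$ and $J=\{j_c\}$, and let $B_I$ and $B_J$ be the corresponding summands of $B$.

For a vector space $A$, let $U\subset\mathrm{GL}(B\oplus A)$ be the unipotent group of all $P$ such that $P-1$ maps $B_J$ into $B_I\oplus A$, maps $A$ into $B_I$, and kills $E_\omega$ for active $\omega\notin J$.

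We say that $g\in\mathrm{GL}(V)$ **reduces to** $a\in\mathrm{GL}(A)$ if $V$ can be identified with $B\oplus A$ so that
$$g=P(h\oplus a),\qquad P\in U,$$
and so that the subspaces $g^kB_J$, $0\le k<2d$, are linearly independent.

**Lemma 4:** *(i) Let $b\colon B_J\to V$ be injective, and suppose that the subspaces $g^kb(B_J)$, $0\le k<2d$, are independent. Then $g$ reduces to some $a$, under an identification which extends $b$.*

*(ii) If $g=P(h\oplus a)$ is such a reduction, the map*
$$\Psi\colon\mathrm{GL}(V)\times U\times\mathrm{GL}(A)\to\mathrm{GL}(V),\qquad\Psi(\gamma,P',a')=\gamma P'(h\oplus a')\gamma^{-1},$$
*is a submersion at $(1,P,a)$.*

*Proof:* Let $n_c$ be the number of points of $c$. Given $b$ and linear maps $\beta_c\colon V\to E_{w^{-1}i_c}$, define $\iota\colon B\to V$ and $\pi\colon V\to B$ as follows. For $0\le k<n_c$, put $\iota h^k=g^kb$ on $E_{j_c}$, and let the component of $\pi$ in $E_{w^{-1-k}i_c}$ be $h^{-k}\beta_cg^k$.

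Let $\mathrm{pr}_c$ be the projection of $B$ onto $E_{w^{-1}i_c}$. Then $\pi\iota=1$ if and only if, for all $c$ and $c'$,
$$\beta_cg^kb=\mathrm{pr}_c\,h^k\quad\text{on }E_{j_{c'}},\qquad 0\le k\le n_c+n_{c'}-2.\tag{4}$$
Under the hypothesis of (i), these linear equations for the $\beta_c$ can be solved.

Suppose (4) holds. Identify $V$ with $B\oplus A$, where $A=\ker\pi$, and let $a$ be the diagonal block of $g$ on $A$. By the definition of $\iota$, the map $g-(h\oplus a)$ kills $E_\omega$ unless $w\omega\in J$. By the definition of $\pi$, its image lies in $B_I\oplus A$. By the definition of $a$, it maps $A$ into $B_I$. Thus $g(h\oplus1)^{-1}$ is block triangular with diagonal blocks $1,a,1$. So $a$ is invertible and $g(h\oplus a)^{-1}\in U$. This proves (i).

Conversely, if $g=P(h\oplus a)$, then the inclusion of $B$ and the projection to $B$ arise in this way from maps $b$ and $\beta_c$ satisfying (4). For $g'$ near $g$, keep $b$ fixed. By independence, we can choose $\beta'_c$ depending holomorphically on $g'$, equal to $\beta_c$ when $g'=g$, and satisfying $\beta'_cg'^kb=\beta_cg^kb$ for $0\le k<2d$. Then (4) holds for $g'$, and the construction above gives a local holomorphic section of $\Psi$ through $(1,P,a)$. ∎

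Call $a\in\mathrm{SL}(A)$ a **smooth value** if it is attained at a point where the word map $\mathrm{GL}(A)^r\to\mathrm{SL}(A)$ is a submersion. By Borel's theorem and generic smoothness, the smooth values contain a dense Zariski-open set.

**Lemma 5:** *If $g$ reduces to a smooth value, then $h_0\oplus g$ is a value of $w$. If the block has no inert points, then $g$ is a smooth value.*

*Proof:* For $t\in\mathbb C^\times$, let $\sigma_t(u)$ act on $E_\omega$ as $t^{\eta(u,\omega)}\sigma(u)$, for $u\in F$. This is a representation with $\sigma_t(w)=h_0\oplus h$. Let $\tau$ be a representation on $A$ and put $\rho=\sigma_t\oplus\tau$. Extend each $P\in U$ by the identity on $B_0$.

For $p\in S$, conjugate $P^{\pm1}-1$ by $\rho(p)$. Its components $A\to E_i$, $E_j\to A$ and $E_j\to E_i$, with $i\in I$ and $j\in J$, acquire the factors
$$t^{\eta(p,i)},\qquad t^{-\eta(p,j)},\qquad t^{\eta(p,i)-\eta(p,j)}.$$
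By (3), these are positive powers of $t$. The conjugate involves only $A$ and the active summands $E_{pi}$ and $E_{pj}$. So (1) gives
$$\rho^P(w)=h_0\oplus\Theta_t(P,\tau),$$
where $\Theta_t$ is polynomial in $t$, has determinant $\det h$, and satisfies $\Theta_0(P,\tau)=P(h\oplus\tau(w))$.

Consider the maps $(\gamma,P,\tau)\mapsto\gamma\Theta_t(P,\tau)\gamma^{-1}$ into the variety of matrices of determinant $\det h$. By Lemma 4(ii) and the hypothesis, the map with $t=0$ takes the value $g$ at a point where it is a submersion. By the implicit function theorem, the same is true for small $t\ne0$. Both assertions follow. ∎

We first apply this to cyclic matrices, using a block for which $a$ can be moved freely.

**Lemma 6:** *There is a block without inert points, and an integer $m_0\ge d+2$, with the following property. Every cyclic $g\in\mathrm{GL}(V)$ with $\dim V\ge m_0$ reduces to all members of a non-empty subset of $\{a\in\mathrm{GL}(A):\det a=\det g\}$ which is open in the classical topology.*

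*Proof:* Apply Lemma 3 with $X$ a point and $Y$ empty, once for each sign $\epsilon$. Take the disjoint union of the two scaffolds, with its permutation representation. Note that $\det h=1$, because $w\in F'$. Number the cycles $c=1,2,\ldots$ so that $i_1=wj_1$ and $i_2=w^{-1}j_2$.

Write $V=\mathbb C[z]/(f)$, with $g$ acting as $z$. Any $m_0$ consecutive powers of $z$ are independent, and we take $m_0$ large enough to accommodate all the exponents below. Let $b$ send the basis vector at $j_c$ to $z^{u_c}$, where $u_c=2^{c+1}d$. By Lemma 4(i), $g=P(h\oplus a)$ for some $P$ and $a$, and the basis vector at $w^kj_c$ is $z^{u_c+k}$ for $0\le k<n_c$.

Let $Z$ commute with $g$ and be orthogonal to $\mathrm{Lie}\,U$ under the trace form. We claim that $Z$ is scalar. It is multiplication by some $\phi\in V$. Orthogonality implies that it maps $B_I$ into the span of the $z^{u_c+k}$ with $1\le k<n_c$. Apply this to the basis vectors at $i_1$ and $i_2$, which are $z^{u_1+1}$ and $z^{u_2+n_2-1}$. We find that $\phi$ lies in both of the spaces
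$$\mathrm{span}\{z^{u_c-u_1+k-1}:1\le k<n_c\},\qquad\mathrm{span}\{z^{u_{c'}-u_2+k'-n_2+1}:1\le k'<n_{c'}\},$$
where $c$ and $c'$ run over all cycles.

Suppose an exponent occurs in both lists. Then $u_c+u_2-u_{c'}-u_1$ is a multiple of $4d$ of absolute value less than $2d$, so it is zero. This forces $c=1$ and $c'=2$. The exponent is then both $\ge0$ and $\le0$. Hence $\phi$ is a constant, as claimed.

After right translation by $g^{-1}$, the image of the differential of $(\gamma,P')\mapsto\Psi(\gamma,P',a)$ at $(1,P)$ is
$$(1-\mathrm{Ad}\,g)\,\mathfrak{gl}(V)+\mathrm{Lie}\,U.$$
By the claim, this is $\mathfrak{sl}(V)$. So for every $a'$ near $a$ with the same determinant, we can solve $\Psi(\gamma,P',a')=g$ with $\gamma$ near $1$. The independence condition is open, so $g$ reduces to $a'$. ∎

Recall that the number of invariant factors of a matrix is the largest dimension of an eigenspace.

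**Proposition 7:** *If $g\in\mathrm{SL}_n(\mathbb C)$ has $k$ invariant factors and $n\ge m_0k$, then $g$ is a smooth value.*

*Proof:* We use the block of Lemma 6 and induction on $k$. If $k=1$, then $g$ reduces to all members of an open set, and hence to a smooth value. Lemma 5 applies.

If $k>1$, write $g=g_0\oplus g_1$, where $g_0$ is the cyclic summand belonging to the largest invariant factor. Its size is at least $m_0$. By Lemma 6, it reduces to a matrix $a$ whose eigenvalues are distinct and are not eigenvalues of $g_1$. Then $g$ reduces to $a\oplus g_1$. This matrix has determinant $1$, has $k-1$ invariant factors, and has size $n-d\ge m_0(k-1)$. It is a smooth value by induction, and Lemma 5 applies again. ∎

To handle large eigenspaces, we need blocks with arbitrarily large inert part and bounded active part. The next lemma holds for every non-trivial $w\in F'$.

**Lemma 8:** *There is a normal subgroup $N$ of finite index in $F$, with $w\in N'$, and a generator $y$, such that the Fox derivative $\partial=\partial w/\partial y$ is not a zero divisor in $\mathbb C[F/N']$.*

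*Proof:* Consider the normal subgroups $N$ of finite index with $w\in N'$; the group $F$ is one of them. Choose $N$ so that the initial segments of $w$ fall into as many cosets of $N$ as possible.

The loop traced by $w$ in the Cayley graph of $F/N$ is reduced, so it contains a simple closed subpath. This subpath represents an element of $N\setminus N'$. The initial segments therefore fall into strictly more cosets of $N'$, and also of $N_1=N'N^m$ for a suitable $m$. By maximality $w\notin N_1'$, and so $w\notin N''$.

An element of $N'$ whose Fox derivatives all vanish in $\mathbb Z[F/N']$ lies in $N''$ [7]. So some $\partial w/\partial y$ is non-zero there. The group $F/N'$ is finitely generated and virtually abelian, and it is torsion-free [11]. The complex group algebra of a torsion-free virtually polycyclic group has no zero divisors [6]. ∎

Put $Q=F/N'$, $e=[F:N]$ and $\Lambda=\mathbb C[N/N']$. Then $\Lambda$ is a Laurent polynomial ring, and $\mathbb CQ$ is a free right $\Lambda$-module of rank $e$. Let $\bar\partial$ be the image of $\partial$ under the anti-involution which inverts group elements. Left multiplication by $\partial$ and by $\bar\partial$ are injective, so both have non-zero determinant in $\Lambda$.

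**Lemma 9:** *There is a constant $\kappa=\kappa(w)$ with the following property. Given any $k$ and any finite list of invertible Jordan blocks of size $k$, there is a block with $\dim B\le\kappa k$ for which $h_0$ is the direct sum of all but at most $\kappa$ members of the list.*

*Proof:* Choose a surjection $\psi\colon N\to\mathbb Z$ under which the determinant of $\bar\partial$ has non-zero image in $\mathbb C[z^{\pm1}]$. Let $T=F/\ker\psi$. The action of $F$ on $T$ commutes with a free action of $\mathbb Z$ having $e$ orbits. So we may divide $T$ into levels of $e$ points each, which are shifted by $\mathbb Z$.

Every point $\omega$ of $T$ is fixed by $w$. If we index the $y$-edges by their terminal points, then the $y$-edges in the cycle of $\omega$, counted with sign, add up to $\bar\partial\omega$. By the choice of $\psi$, the operator $\bar\partial$ is injective on $\mathbb CT=\mathbb CQ\otimes_\Lambda\mathbb C[z^{\pm1}]$. Hence the cycles of $T$ are linearly independent as $1$-chains.

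Let $Y_0$ be the full subgraph of $T$ on the levels $1,\ldots,m$, where $m$ is large. Supply the missing edges of $Y_0$ by attaching trees of depth $6\ell$, so that only vertices of depth $6\ell$ still lack edges. Extend the resulting partial bijections to permutations of the vertex set. This gives a finite $F$-set $X$. Let $Y$ consist of $Y_0$ and the parts of the trees of depth at most $\ell$.

We check the hypotheses of Lemma 3. A cycle which stays in $Y_0$ for $\ell$ consecutive steps is a cycle of $T$, and so is inert. Conversely, all inert cycles lie in $Y_0$. An active cycle therefore uses an edge outside $Y_0$. Being reduced, it reaches depth $6\ell$, so it has a point at distance more than $4\ell$ from $Y$.

Suppose an active cycle left $Y$ along the edge by which it last entered. In between, it would have descended $\ell$ steps to $Y_0$ and later retraced these steps. We have seen that this is impossible.

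Lemma 3 now gives a scaffold containing disjoint copies of $Y_0$. An active cycle enters a copy of $Y_0$ only near level $1$ or level $m$, and it stays for fewer than $\ell$ steps. As $m$ is large, no active cycle comes near the middle levels, and $\eta$ vanishes there.

We may therefore insert any number of new levels in the middle of one copy, declare the new points inert, and extend $\eta$ by zero. The active cycles are unchanged, and each new level adds $e$ inert points. Take $\kappa$ larger than $e$ and than the number of points of the original scaffold. Then, allowing the empty scaffold, we can make the number of inert points fall short of the length of the list by at most $\kappa$.

Let $R=\mathbb C[z]/(z^k)$. The group $R^\times$ is divisible and the inert cycles are linearly independent. So we can label the edges by elements of $R^\times$ so that the product around each inert cycle is any prescribed element. Put $E_\omega=R$, and let each generator act by multiplication by the labels. Prescribing the product $\lambda+z$ at an inert point makes $w$ act there as the Jordan block of size $k$ with eigenvalue $\lambda$. ∎

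*Proof of Theorem 1:* Put $d_1=2m_0^2\kappa$ and
$$D=2d_1^2+2m_0(1+2d_1)+2d_1 .$$
Suppose that $\det g=1$ and that the minimal polynomial of $g$ has degree at least $D$. Write $g=g_0\oplus g_1$ with $g_0$ cyclic of size at least $D$.

For each $k<2m_0$, apply Lemma 9 to the Jordan blocks of $g_1$ of size $k$, and take the disjoint union of the resulting blocks. We obtain a block with $d\le d_1$ and a decomposition $g=h_0\oplus g'$. Here $g'$ is the direct sum of $g_0$, of at most $d_1$ Jordan blocks of size less than $2m_0$, and of Jordan blocks of size at least $2m_0$. If $n'\ge D$ is the size of $g'$, its eigenspaces have dimension at most $1+d_1+n'/(2m_0)$.

Let $v$ be a cyclic vector for $g_0$, and let $b$ send a basis of $B_J$ to $v,\ g_0^{2d}v,\ g_0^{4d}v,\ldots$. Since $D\ge2d^2$, Lemma 4(i) shows that $g'$ reduces to some $a$, say $g'=P(h\oplus a)$.

We have $\det h_0\det h=\det\sigma(w)=1$, and therefore $\det a=\det g=1$. The rank of $P-1$ is at most $d$, so $a$ has at most $1+2d_1+n'/(2m_0)$ invariant factors. By the choice of $D$,
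$$n'-d\ \ge\ m_0\Bigl(1+2d_1+\frac{n'}{2m_0}\Bigr).$$
Proposition 7 shows that $a$ is a smooth value. By Lemma 5, $g=h_0\oplus g'$ is a value. ∎

**Corollary 10:** *For every $w\ne1$ and every $n$, the conjugacy classes of $\mathrm{PGL}_n(K)$ missed by $w$ lie in finitely many families, each of dimension less than $D(w)$.*

*Proof:* Such a class has fewer than $D$ distinct eigenvalues, and for given $n$ there are only finitely many Jordan types. ∎

**Question 11:** *Are the remaining classes values as well? In particular, for fixed $w\ne1$ and large $n$, is $\mathrm{diag}(\mu,1,\ldots,1)\in\mathrm{PGL}_n(\mathbb C)$ a value for every $\mu\ne0$?*

It remains to prove Theorem 2. From now on, $w$ is any non-trivial element of $F'$, and $N$, $Q$, $e$, $y$ and $\partial$ are as above. Write $n=ke+e_0$ with $0\le e_0<e$.

**Lemma 12:** *There is a representation $\rho$ of $Q$ on a space $V=V_0\oplus\cdots\oplus V_k$, preserving each summand, with $\dim V_0=e_0$ and $\dim V_a=e$ for $a>0$, such that $\partial$ acts invertibly on $\mathrm{Hom}(V_a,V_b)$ whenever $a\ne b$.*

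*Proof:* For a character $\chi$ of $N/N'$, let $V_\chi$ be the induced representation of $Q$. The determinant of $\partial$ on $V_\chi$ is a non-zero Laurent polynomial in $\chi$.

Suppose that $E$ is a representation of $Q$ whose restriction to $N/N'$ is a sum of characters $\chi'$. Then $\mathrm{Hom}(E,V_\chi)$ is the sum of the $V_{\chi/\chi'}$, and $\mathrm{Hom}(V_\chi,E)$ is the sum of the $V_{\chi'/\chi}$. So $\partial$ is invertible on both for general $\chi$. Let $V_0$ be trivial, and choose $V_1,\ldots,V_k$ successively of the form $V_\chi$. ∎

Note that $\rho(w)=1$. We now let $\rho^P$ denote the representation of $F$ in which $\rho(y)$ is replaced by $P\rho(y)$. As in (1), $\rho^P(w)$ is a product of factors $\rho(p)P^{\pm1}\rho(p)^{-1}$, where $\sum\pm p=\partial$.

*Proof of Theorem 2(a):* Let $G_j$ be the group of matrices in $1+\bigoplus_{a-b\ge j}\mathrm{Hom}(V_a,V_b)$, for $j\ge1$. The map $P\mapsto\rho^P(w)$ sends $G_1$ to itself. Multiplying $P$ by $1+\xi\in G_j$ multiplies $\rho^P(w)$ by $1+\partial\xi$ modulo $G_{j+1}$. By Lemma 12 and induction on $j$, every element of $G_1$ is a value.

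Suppose that $g$ is unipotent with Jordan blocks of size at most $k$. Write down $e_0$ copies of the sequence $0,1,\ldots,k$, followed by $e-e_0$ copies of $1,\ldots,k$. Any $k$ consecutive terms are distinct. Cut the sequence into segments whose lengths are the sizes of the Jordan blocks, and sort each segment. This assigns the vectors of a Jordan basis to the spaces $V_a$ in such a way that $g\in G_1$.

If instead $g$ has a Jordan block of size greater than $k$, write $w=v^m$ with $v$ not a proper power. The unipotent $m$th root of $g$ has the same Jordan type as $g$. For $n$ large we have $k\ge D(v)$, and this root is a value of $v$ by Theorem 1. ∎

*Proof of Theorem 2(b):* Let $\mathfrak m=\bigoplus_{a\ne b}\mathrm{Hom}(V_a,V_b)$. Call $X\in\mathfrak m$ **well placed** if $\mathfrak m+[\mathfrak{gl}(V),X]=\mathfrak{sl}(V)$. Equivalently, every block diagonal matrix which commutes with $X$ is scalar. The conjugates of well placed matrices form an open subset $\mathcal W$ of $\mathfrak{sl}(V)$, stable under multiplication by non-zero scalars.

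For $\xi\in\mathfrak m$, the function $t^{-1}\log\rho^{1+t\xi}(w)$ is holomorphic near $t=0$, where it equals $\partial\xi$. Since $\partial$ is invertible on $\mathfrak m$, the implicit function theorem gives the following. If $X\in\mathcal W$, then $\exp(tX')$ is a value for all small $t$ and all $X'\in\mathfrak{sl}(V)$ near $X$.

We claim that, for large $k$, the set $\mathcal W$ contains a matrix of square zero and rank at most $2e$. Choose $2e\times2e$ matrices $\nu_0,\ldots,\nu_k$ of square zero, with $\mathrm{rank}\,\nu_a=\dim V_a$ and $\sum\nu_a=0$, which generate the full matrix algebra.

To do this, begin with finitely many matrices of square zero and rank $e$ which span $\mathfrak{sl}_{2e}$, together with their negatives. Take the remaining $\nu_a$ of the form $\left(\begin{smallmatrix}0&*\\0&0\end{smallmatrix}\right)$. Their sum can be made zero, because every $e\times e$ matrix is a sum of $j$ invertible matrices for each $j\ge2$.

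Factor $\nu_a=v_au_a$, with $u_a\colon\mathbb C^{2e}\to V_a$ surjective and $v_a\colon V_a\to\mathbb C^{2e}$ injective. Assemble these into maps $u\colon\mathbb C^{2e}\to V$ and $v\colon V\to\mathbb C^{2e}$, and put $X=uv$. Since $\nu_a^2=0$, we have $u_av_a=0$, so $X\in\mathfrak m$. Since $vu=\sum\nu_a=0$, we have $X^2=0$.

As the $\nu_a$ generate the matrix algebra, $u$ is injective and $v$ is surjective. So if a block diagonal $Z$ commutes with $X$, there is a matrix $Z'$ with $Zu=uZ'$ and $vZ=Z'v$. This $Z'$ commutes with every $\nu_a$ and is therefore scalar. Each $u_a$ is surjective, so $Z$ is scalar too. This proves the claim.

Now let $X'\in\mathfrak{sl}(V)$ have all its eigenspaces of codimension at least $4e$. As $t\to0$, the rational canonical form of $tX'$ tends to a nilpotent matrix of rank at least $4e$. The class of such a nilpotent matrix has in its closure every matrix of square zero and rank at most $2e$. Since $\mathcal W$ is open and stable under conjugation and scaling, it follows that $X'\in\mathcal W$.

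Take $X'$ of the given Jordan type and vary its eigenvalues. For small $t\ne0$, the scalar multiples of the matrices $\exp(tX')$ have this Jordan type, and their eigenvalues fill a non-empty classically open set of parameters. The parameters which give values in $\mathrm{PGL}_n(\mathbb C)$ form a constructible subset of an irreducible variety. They therefore contain a dense Zariski-open subset. ∎
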